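\documentclass[a4paper,11pt]{amsart}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{thrmx}{Theorem}
\renewcommand{\thethrmx}{\Alph{thrmx}}
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{cor}[thrm]{Corollary}

\theoremstyle{definition}
\newtheorem{exmple}[thrm]{Example}
\newtheorem{rmk}[thrm]{Remark}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\vol}{vol}

\title{The optimal Hodge index inequality in higher codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a projective manifold of dimension $n$, and let $Y\subset X$ be a submanifold of codimension $e\le n/2$ with globally generated normal bundle. Combining generic initial terms, standard monomials and the FKG inequality for Dyck paths, we show that every nef line bundle $L$ on $X$ satisfies
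\begin{equation*}
 (Y^2\cdot L^{n-2e})\,(L^n)\le \frac{1}{e+1}\binom{2e}{e}\,(Y\cdot L^{n-e})^2 .
\end{equation*}
For $e=1$ this is the Hodge index inequality. The constant, which is the Catalan number, is optimal for all $n$ and $e$. As consequences we obtain a sharp inequality for the top Chern class of a globally generated vector bundle, and a version in higher codimension of Nori's index bound for fundamental groups. We also prove an asymptotic form of the inequality for submanifolds of middle dimension with arbitrary normal bundle.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
All varieties in this note are defined over $\mathbb{C}$, and manifolds are connected.

The letter $X$ stands for a projective manifold of dimension $n$, and $e$ for an integer with $1\le e\le n/2$. An \emph{immersion of codimension $e$} is a morphism $f:Y\to X$ from a projective manifold of dimension $n-e$ whose differential is everywhere injective. Its normal bundle is $N_f=f^*T_X/T_Y$. Line bundles are written additively, and we use the same letter for a line bundle on $X$ and for its pullback to $Y$. If $f$ is an embedding, the self-intersection formula gives
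$$c_e(N_f)\cdot L^{n-2e}=Y^2\cdot L^{n-2e}.$$
The $e$-th Catalan number is denoted by
$$C_e=\frac{1}{e+1}\binom{2e}{e},$$
so that $C_1,C_2,C_3,C_4=1,2,5,14$.

\subsection{Motivation}
For a divisor $D$ and a nef line bundle $L$ on $X$, the Hodge index theorem bounds the self-intersection of $D$ by its degree:
\begin{equation}\label{hodge}
 (D^2\cdot L^{n-2})(L^n)\le (D\cdot L^{n-1})^2 .
\end{equation}
This is the source of the Khovanskii-Teissier inequalities \cite[Section 1.6]{Laz1}. Inequalities of the same type hold for Schur classes of positive vector bundles, by the work of Ross-Toma \cite{RT}; see also Li-Zheng \cite{LZ}.

For a subvariety $Y$ of codimension $e\ge 2$, the Hodge-Riemann relations no longer give an upper bound for $Y^2\cdot L^{n-2e}$, because the primitive components of the class of $Y$ contribute with alternating signs. Some hypothesis is in fact necessary. A plane with normal bundle $\mathcal{O}(-1)^{\oplus2}$ in a fourfold has self-intersection $1$, and it may have degree $0$ for a nef and big line bundle.

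Upper bounds for positive classes come from the reverse Khovanskii-Teissier inequality. Suppose that $n=2e$ and that $\xi,\xi'$ are products of $e$ nef divisors. Then
\begin{equation}\label{rkt}
 (\xi\cdot\xi')(L^{2e})\le\binom{2e}{e}(\xi\cdot L^e)(\xi'\cdot L^e).
\end{equation}
An analytic proof is given by Lehmann-Xiao \cite{LeX}, and an algebraic one by Jiang-Li \cite{JL}. With a larger constant, Dang \cite{Dang} proved such an inequality for basepoint free classes.

The constant in (\ref{rkt}) is optimal, as the two fibre classes of $\mathbb{P}^e\times\mathbb{P}^e$ show. However, (\ref{rkt}) does not contain the Hodge index theorem: for $e=1$ and $\xi=\xi'$ it gives (\ref{hodge}) with an extra factor $2$. This leads to the following question.
\begin{quote}
\emph{What is the optimal analogue of (\ref{hodge}) for a submanifold of codimension $e$ with globally generated normal bundle?}
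\end{quote}

The hypothesis holds for the zero locus of a general section of a globally generated vector bundle, and for every submanifold of an abelian variety or of a rational homogeneous space. We know of no answer in the literature for any $e\ge2$. In this note we answer the question for all $e$.

\subsection{Main results}
The answer is given by the Catalan numbers.

\begin{thrmx}\label{thmA}
Let $X$ be a projective manifold of dimension $n$, and let $f:Y\to X$ be an immersion of codimension $e\le n/2$ such that $N_f$ is globally generated. Then for any nef line bundle $L$ on $X$,
\begin{equation*}
 \left(c_e(N_f)\cdot L^{n-2e}\right)(L^n)\le C_e\,(Y\cdot L^{n-e})^2 .
\end{equation*}
For each pair $(n,e)$ there is an embedding for which the two sides are equal and positive.
\end{thrmx}

Thus for a self-intersection the constant of (\ref{rkt}) drops by exactly the factor $e+1$. When $n=2e$, equality holds for a linear space $\mathbb{P}^e$ in the Grassmannian of lines in $\mathbb{P}^{e+1}$.

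\begin{rmk}
The inequality does not extend to arbitrary nef and effective classes. On $\mathbb{P}^e\times\mathbb{P}^e$, with hyperplane classes $h_1,h_2$, take $\xi=h_1^e+h_2^e$ and $L=h_1+h_2$. Then
$$\frac{(\xi^2)(L^{2e})}{(\xi\cdot L^e)^2}=\frac{e+1}{2}\,C_e,$$
which exceeds $C_e$ as soon as $e\ge2$.
\end{rmk}

Theorem \ref{thmA} is deduced from an estimate of Riemann-Roch type, in which the ambient manifold no longer appears.

\begin{thrmx}\label{thmB}
Let $Y$ be a projective manifold of dimension $e$, let $E$ be a globally generated vector bundle of rank $e$ on $Y$ with $c_e(E)>0$, and let $L$ be a very ample line bundle on $Y$. Then, as $m\to\infty$,
\begin{equation*}
 \sum_{k\ge0}h^0\left(Y,\Sym^kE^*\otimes mL\right)\le C_e\,\frac{(L^e)^2}{c_e(E)}\,\frac{m^{2e}}{(2e)!}+O(m^{2e-1}).
\end{equation*}
\end{thrmx}

Here is the idea of the proof. A choice of $e+1$ sections of $E$ defines a rational map $Y\dashrightarrow\mathbb{P}^e$ of degree $c_e(E)$. Expanding the sections of $mL$ along its generic fibre, we obtain a set $\Gamma$ of partitions, closed under taking subpartitions, with at most about $h^0(mL)/c_e(E)$ elements. The same $e+1$ sections act on $\Sym E^*$ by contraction. This action bounds the sum in Theorem \ref{thmB} by $c_e(E)$ times the number of nested pairs in $\Gamma$. Finally, a correlation inequality shows that nested pairs make up asymptotically at most a fraction $1/(e+1)$ of all pairs.

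Counting sections on the infinitesimal neighbourhoods of a subvariety goes back to Hartshorne \cite{Har}. Expansion along all the points of a zero-cycle at once is the method by which Jiang-Li \cite{JL} prove (\ref{rkt}). The closure property of $\Gamma$ is a variant of Galligo's theorem on generic initial ideals \cite{Gal}.

\subsection{Applications and extensions}

\subsubsection{Inequalities for Chern classes}
Applying Theorem \ref{thmA} to zero loci gives a quadratic inequality for the top Chern class.

\begin{cor}\label{corchern}
Let $E$ be a globally generated vector bundle of rank $e\le n/2$ on $X$, and let $L$ be nef. Then
\begin{equation*}
 \left(c_e(E)^2\cdot L^{n-2e}\right)(L^n)\le C_e\left(c_e(E)\cdot L^{n-e}\right)^2,
\end{equation*}
and the constant $C_e$ is optimal.
\end{cor}

For split bundles this yields inequalities for nef divisors and for mixed volumes; see Remark \ref{rmkmixed}.

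\subsubsection{Fundamental groups}
Let $f:Y\to X$ be an immersion of a curve in a surface, birational onto its image, with $\deg N_f>0$. Nori's weak Lefschetz theorem \cite{Nori} shows that the image of $\pi_1(Y)$ has index at most $f(Y)^2/\deg N_f$ in $\pi_1(X)$. Napier-Ramachandran \cite{NR} proved the finiteness of the index for immersions of any codimension with ample normal bundle. We obtain a bound in terms of intersection numbers.

\begin{cor}\label{corpi}
Let $f:Y\to X$ be as in Theorem \ref{thmA}, let $L$ be nef and big, and assume that $c_e(N_f)\cdot L^{n-2e}>0$. Then every subgroup $G\subset\pi_1(X)$ of finite index which contains $f_*\pi_1(Y)$ satisfies
\begin{equation*}
 [\pi_1(X):G]\le C_e\,\frac{(Y\cdot L^{n-e})^2}{\left(c_e(N_f)\cdot L^{n-2e}\right)(L^n)} .
\end{equation*}
\end{cor}

For $n=2$ and $L=f(Y)$ the right hand side is Nori's bound.

\subsubsection{Arbitrary normal bundles}
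In the middle dimension, the hypothesis on the normal bundle can be dropped at the cost of a small error, provided that $Y$ lies on no divisor of low degree.

\begin{thrm}\label{thmgeneral}
Let $X$ be a projective manifold of dimension $n=2e$, let $L$ be very ample, and let $a\ge1$ be an integer such that $T_X\otimes aL$ is globally generated. Let $s\ge2n(a+1)$ be an integer. If a submanifold $Y\subset X$ of dimension $e$ is contained in no member of $|sL|$, then
\begin{equation*}
 (Y^2)(L^n)\le C_e\left(1+\frac{2na}{s}\right)^n(Y\cdot L^e)^2 .
\end{equation*}
\end{thrm}

We do not claim that $C_e$ is the best limiting constant in Theorem \ref{thmgeneral}. Our proof of Theorem \ref{thmA} uses sections of $N_f$, so it does not apply to normal bundles that are only nef.

\medskip

Section \ref{prel} collects four auxiliary facts. Theorems \ref{thmB} and \ref{thmA} are proved, in this order, in Section \ref{secmain}. The remaining statements are proved in Section \ref{secapp}.

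\section{Preliminaries}\label{prel}

Our general references for positivity are \cite{Laz1,Laz2}. We put $\mathbb{N}=\{0,1,2,\dots\}$, and $|\beta|=\beta_1+\dots+\beta_e$ for $\beta\in\mathbb{N}^e$. The \emph{lexicographic order} on $\mathbb{N}^e$ compares the first coordinate in which two vectors differ. It is a well-ordering compatible with addition.

Let $f:Y\to X$ be an immersion. Near each of its points, $Y$ is identified with a closed submanifold of an analytic open subset of $X$. A nonzero section of a line bundle on $X$ vanishes to some finite order along this submanifold. The order is locally constant on $Y$, hence constant, and we call it the \emph{order along $f$}.

\begin{lem}\label{filtration}
Let $M$ be a line bundle on $X$, and assume that every nonzero section of $M$ has order at most $k_0$ along $f$, where $k_0\le\infty$. Then
$$h^0(X,M)\le\sum_{0\le k\le k_0}h^0\left(Y,\Sym^kN_f^*\otimes M\right).$$
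\end{lem}

\begin{proof}
Filter $H^0(X,M)$ by the order along $f$. Taking the term of order $k$ embeds the $k$-th graded piece in $H^0(Y,\Sym^kN_f^*\otimes M)$.
\end{proof}

The top Chern class enters the argument as the degree of a field extension.

\begin{lem}\label{sections}
Let $Y$ be a projective manifold of dimension $e$, and let $E$ be a globally generated vector bundle of rank $e$ with $c=c_e(E)>0$. Then there are sections $w_0,\dots,w_e$ of $E$ such that
\begin{itemize}
 \item $w_1,\dots,w_e$ form a basis of $E$ at the generic point;
 \item if $w_0=\sum_{i=1}^e z_iw_i$, then $z_1,\dots,z_e\in\mathbb{C}(Y)$ are algebraically independent and $[\mathbb{C}(Y):\mathbb{C}(z_1,\dots,z_e)]=c$.
\end{itemize}
\end{lem}

\begin{proof}
Choose $w_1,\dots,w_e$ forming a frame on a nonempty affine open set $U$. Since $E$ is globally generated and $\dim(Y\setminus U)<e$, the sections with no zero on $Y\setminus U$ form a nonempty Zariski open subset of $H^0(Y,E)$. The zero scheme of such a section is complete and affine, so it is finite, of length $c$. Let $w_0$ be such a section. The fibre of $z:U\to\mathbb{A}^e$ over a point $b$ is the zero scheme in $U$ of $w_0-\sum b_iw_i$. For general $b$ it therefore has length $c$.
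\end{proof}

Next we recall the standard monomials with two rows; compare \cite[Chapter 8]{FulY}. Consider the polynomial ring in $\zeta=(\zeta_1,\dots,\zeta_e)$ and $\eta=(\eta_1,\dots,\eta_e)$ over a field of characteristic $0$, with the derivation
$$D=\sum_{i=1}^e\zeta_i\frac{\partial}{\partial\eta_i}.$$
The monomial $\zeta^\beta\eta^\alpha$ has \emph{weight} $\beta+\alpha\in\mathbb{N}^e$ and \emph{bidegree} $(|\beta|,|\alpha|)$. We call a polynomial \emph{homogeneous} if all its monomials have the same weight and the same bidegree. The \emph{leading monomial} of a nonzero homogeneous polynomial is the one for which $\alpha$ is lexicographically smallest.

\begin{lem}\label{standard}
Let $u\in\ker D$ be nonzero of bidegree $(p,q)$.
\begin{enumerate}
 \item If $u$ lies in the image of $D^j$, where $j\ge0$, then $j\le p-q$.
 \item If $u$ is homogeneous, its leading monomial $\zeta^\beta\eta^\alpha$ satisfies
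 \begin{equation}\label{ballot}
  \alpha_1+\dots+\alpha_i\le\beta_1+\dots+\beta_{i-1},\qquad 1\le i\le e.
 \end{equation}
 In particular $\alpha_1=0$.
\end{enumerate}
\end{lem}

\begin{proof}
The operators $D$ and $\sum\eta_i\,\partial/\partial\zeta_i$ generate an action of $\mathfrak{sl}_2$, whose Cartan element acts by $p-q$ in bidegree $(p,q)$. Thus $u$ is a highest weight vector and $p\ge q$. Moreover $u$ lies in the isotypic component of the irreducible representation of dimension $p-q+1$. This component is a direct summand on which $D^{p-q+1}=0$, which proves (1).

Let $d_r$ be the number of monomials of degree $r$ in $e$ variables. By the same $\mathfrak{sl}_2$-action, the part of $\ker D$ of bidegree $(p,q)$ has dimension $d_pd_q-d_{p+1}d_{q-1}$. By the Jacobi-Trudi formula, this is the number of semistandard tableaux of shape $(p,q)$ with entries in $\{1,\dots,e\}$.

To such a tableau we associate a product with one factor for each column. A column with entries $i<j$ gives $\zeta_i\eta_j-\zeta_j\eta_i$, and a column with the single entry $i$ gives $\zeta_i$. The product is homogeneous and lies in $\ker D$. Its leading monomial is $\zeta^\beta\eta^\alpha$, where $\beta$ and $\alpha$ are the contents of the first and second rows. These satisfy (\ref{ballot}) because the columns are strictly increasing. Distinct tableaux give distinct leading monomials. Hence the products form a basis of $\ker D$ in bidegree $(p,q)$, and the leading monomial of $u$ is that of one of them.
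\end{proof}

The last ingredient is the FKG inequality, which we need only for the uniform measure.

\begin{lem}[see \cite{FKG}]\label{fkg}
Let $\mathcal{D}$ be a finite distributive lattice, and let $\phi,\psi:\mathcal{D}\to\mathbb{R}$ be nonincreasing functions. Then
$$\Big(\sum_{P\in\mathcal{D}}\phi(P)\Big)\Big(\sum_{P\in\mathcal{D}}\psi(P)\Big)\le\#\mathcal{D}\cdot\sum_{P\in\mathcal{D}}\phi(P)\psi(P).$$
\end{lem}

\section{Proof of the main results}\label{secmain}

We begin with the combinatorial estimate that produces the factor $1/(e+1)$. Let
$$\Lambda=\{x\in\mathbb{N}^e:x_1\le x_2\le\dots\le x_e\}.$$
For $x,y\in\Lambda$ we write $y\preceq x$ if $y_i\le x_i$ for all $i$. We denote by $y\wedge x$ and $y\vee x$ the coordinatewise minimum and maximum. A subset $\Gamma\subset\Lambda$ is an \emph{order ideal} if $x\in\Gamma$, $y\in\Lambda$ and $y\preceq x$ imply $y\in\Gamma$. For a finite order ideal we set
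$$P(\Gamma)=\#\{(y,x)\in\Gamma\times\Gamma:y\preceq x\}.$$

\begin{lem}\label{nested}
Let $\Gamma\subset\Lambda$ be an order ideal, and assume that $x_e\le b$ for all $x\in\Gamma$. Then
$$P(\Gamma)\le\frac{(\#\Gamma)^2}{e+1}+e^2(b+1)^{2e-1}.$$
\end{lem}

\begin{proof}
The map $x\mapsto\bar x=\{x_1+1,x_2+2,\dots,x_e+e\}$ identifies $\Lambda$ with the collection of sets of $e$ positive integers. There are at most $e^2(b+1)^{2e-1}$ pairs $(y,x)\in\Gamma\times\Gamma$ with $\bar y\cap\bar x\ne\emptyset$. We group the other pairs according to the set $U=\bar y\cup\bar x$.

Fix a set $U$ of $2e$ positive integers. Let $\Omega$ be the set of pairs $(y,x)\in\Lambda\times\Lambda$ with $\bar y\cup\bar x=U$, and let $\mathcal{D}\subset\Omega$ consist of the pairs with $y\preceq x$. It suffices to prove that
\begin{equation}\label{oneU}
 (e+1)\cdot\#\{(y,x)\in\mathcal{D}:x\in\Gamma\}\le\#\big(\Omega\cap(\Gamma\times\Gamma)\big).
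\end{equation}

Read $U$ in increasing order, taking a step $+1$ at each element of $\bar y$ and a step $-1$ at each element of $\bar x$. This identifies $\Omega$ with the set of the $\binom{2e}{e}$ paths of length $2e$ from height $0$ to height $0$. The subset $\mathcal{D}$ corresponds to the $C_e$ Dyck paths, that is, the paths of nonnegative height. Under pointwise comparison of heights, $\mathcal{D}$ is a distributive lattice, and one Dyck path lies below another exactly when its component $x$ is smaller for $\preceq$. Since $\Gamma$ is an order ideal, the indicator function $\phi$ of the condition $x\in\Gamma$ is nonincreasing on $\mathcal{D}$.

The map
$$\Omega\longrightarrow\mathcal{D},\qquad(y,x)\longmapsto(y\wedge x,\,y\vee x)$$
replaces the height of a path by its absolute value. Its fibre over a Dyck path with $r$ returns to height $0$ has $2^r$ elements. Let $\psi$ be this fibre cardinality. A lower Dyck path has at least as many returns as a higher one, so $\psi$ is nonincreasing as well. Moreover,
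$$\sum_{\mathcal{D}}\psi=\#\Omega=(e+1)\cdot\#\mathcal{D}.$$
Lemma \ref{fkg} now gives
$$(e+1)\sum_{\mathcal{D}}\phi\le\sum_{\mathcal{D}}\phi\psi=\#\{(y,x)\in\Omega:y\vee x\in\Gamma\}.$$
If $y\vee x\in\Gamma$, then both $y$ and $x$ belong to $\Gamma$. This proves (\ref{oneU}).
\end{proof}

We turn to the estimate for sections.

\begin{proof}[Proof of Theorem \ref{thmB}]
Put $F=\mathbb{C}(Y)$ and $c=c_e(E)$. Choose $w_0,\dots,w_e$ and $z=(z_1,\dots,z_e)$ as in Lemma \ref{sections}. Let $t=(t_1,\dots,t_e)$ be the basis of $E^*$ at the generic point dual to $w_1,\dots,w_e$.

Fix a nonzero section of $L$. Dividing by its $m$-th power identifies $H^0(Y,mL)$ with a subspace $M_m\subset F$. We have $M_m\subset M_{m+1}$ and $M_mM_{m'}\subset M_{m+m'}$, and $F$ is the fraction field of $\bigcup_mM_m$. In the same way we regard
$$R=\bigoplus_{k\ge0}H^0\left(Y,\Sym^kE^*\otimes mL\right)$$
as a $\mathbb{C}$-subspace of $F[t]$. It is graded by the degree in $t$, and its part of degree $0$ is $M_m$. Contraction with a global section of $E$ preserves $R$. Applying this to $w_1,\dots,w_e$ and $w_0$, we see that $R$ is stable under
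\begin{equation}\label{operators}
 \frac{\partial}{\partial t_1},\ \dots,\ \frac{\partial}{\partial t_e},\qquad\sum_{i=1}^ez_i\frac{\partial}{\partial t_i}.
\end{equation}
We must bound $\dim_{\mathbb{C}}R$.

\begin{description}
 \item[Step 1] The generic Taylor expansion.
\end{description}
Let $g=(g_{ij})$ be an $e\times e$ matrix of indeterminates, and set
$$K=\mathbb{C}(z,g)\subset K'=F(g).$$
Then $[K':K]=c$, and any basis of $F$ over $\mathbb{C}(z)$ is a basis of $K'$ over $K$. The derivations $\partial/\partial z_i$ and $\partial/\partial g_{ij}$ of $K$ extend uniquely to $K'$. Define a homomorphism of $\mathbb{C}$-algebras
$$\tau:F[t]\longrightarrow K'[[\zeta]][\eta]$$
by the substitution $z\mapsto z+g\zeta$, $t\mapsto g\eta$. Explicitly, for $h\in F$,
$$\tau(h)=\sum_{\beta\in\mathbb{N}^e}\frac{1}{\beta!}\,\frac{\partial^{|\beta|}h}{\partial z^\beta}\,(g\zeta)^\beta,\qquad\tau(t_i)=\sum_jg_{ij}\eta_j.$$
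For a $\mathbb{C}$-subspace $W\subset F[t]$, we denote by $W_K$ the $K$-linear span of $\tau(W)$. Note that the span is taken over $K$, and not over $K'$. We claim that
\begin{equation}\label{samedim}
 \dim_KW_K=\dim_{\mathbb{C}}W.
\end{equation}

Indeed, suppose that $\sum_\lambda a_\lambda\tau(h_\lambda)=0$, where $a_\lambda\in K$ and the $h_\lambda\in F[t]$ are independent over $\mathbb{C}$. Take a point $(p,g_0)\in Y\times GL_e(\mathbb{C})$ at which $z$ is a system of local coordinates, and at which the $a_\lambda$ and the coefficients of the $h_\lambda$ are regular. Evaluated at this point, the relation says that $\sum_\lambda a_\lambda(p,g_0)h_\lambda$ has zero Taylor series at $p$. Hence all $a_\lambda(p,g_0)$ vanish. Such points are dense, so all $a_\lambda$ are zero, and (\ref{samedim}) follows.

For $h\in F[t]$ the chain rule gives
\begin{align*}
 \frac{\partial\tau(h)}{\partial\eta_j}&=\sum_ig_{ij}\,\tau\Big(\frac{\partial h}{\partial t_i}\Big),\\
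 D\tau(h)&=\tau\Big(\sum_iz_i\frac{\partial h}{\partial t_i}\Big)-\sum_iz_i\,\tau\Big(\frac{\partial h}{\partial t_i}\Big).
\end{align*}
Since $g_{ij}$ and $z_i$ lie in $K$, it follows from (\ref{operators}) that $R_K$ is stable under $D$ and under all $\partial/\partial\eta_j$.

\begin{description}
 \item[Step 2] The order ideal attached to $mL$.
\end{description}
For a nonzero $u\in K'[[\zeta]]$, let $\nu(u)\in\mathbb{N}^e$ be the lexicographically smallest exponent occurring in $u$. The map
$$\beta\longmapsto x(\beta)=(\beta_1,\ \beta_1+\beta_2,\ \dots,\ \beta_1+\dots+\beta_e)$$
is a bijection from $\mathbb{N}^e$ to $\Lambda$. We define
$$\Gamma_m=\{x(\nu(u)):0\ne u\in(M_m)_K\},$$
and we claim that $\Gamma_m$ is an order ideal.

Consider the operators
$$\theta_j=\zeta_{j+1}\frac{\partial}{\partial\zeta_j}\quad(1\le j<e),\qquad\theta_e=\frac{\partial}{\partial\zeta_e},$$
together with the derivations of $K'$
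$$\theta'_j=\sum_ig_{ij}\frac{\partial}{\partial g_{i,j+1}}\quad(1\le j<e),\qquad\theta'_e=\sum_ig_{ie}\frac{\partial}{\partial z_i}.$$
We let $\theta_j'$ act on the coefficients of a power series. By the chain rule, $\theta_j\tau(h)=\theta'_j\tau(h)$ for all $h\in F$. Therefore, for $a\in K$,
$$(\theta_j-\theta'_j)\big(a\,\tau(h)\big)=-\theta'_j(a)\,\tau(h).$$
As $\theta'_j(K)\subset K$, the space $(M_m)_K$ is stable under $\theta_j-\theta'_j$.

Let $u\in(M_m)_K$ have $\nu(u)=\beta$, with $\beta_j>0$. The operator $\theta_j$ shifts exponents by a fixed vector $\delta_j\in\mathbb{Z}^e$ whose first nonzero entry is negative, while $\theta'_j$ creates no new exponent. Hence
$$\nu\big((\theta_j-\theta'_j)u\big)=\beta+\delta_j.$$
The vector $x(\beta+\delta_j)$ is obtained from $x(\beta)$ by lowering the $j$-th coordinate by one. Thus, with the convention $x_0=0$, the set $\Gamma_m$ is stable under lowering $x_j$ by one whenever $x_j>x_{j-1}$. Every $y\in\Lambda$ with $y\preceq x$ is reached from $x$ by such moves: at each stage, lower the first coordinate in which the two vectors differ. This proves the claim.

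\begin{description}
 \item[Step 3] The size of $\Gamma_m$.
\end{description}
Choose a basis $h_1,\dots,h_c$ of $F$ over $\mathbb{C}(z)$. After clearing denominators, we may assume that it lies in $M_{m_0}$ for some $m_0$. For each $\beta$ with $x(\beta)\in\Gamma_m$, choose $u_\beta\in(M_m)_K$ whose lowest term is $a_\beta\zeta^\beta$, with $a_\beta\ne0$.

The product $u_\beta\tau(h_i)$ lies in $(M_{m+m_0})_K$ and has lowest term $a_\beta h_i\zeta^\beta$. These products are independent over $K$, as one sees from the smallest $\beta$ occurring in a relation, because $h_1,\dots,h_c$ are independent over $K$. By (\ref{samedim}),
\begin{equation}\label{size}
 c\cdot\#\Gamma_m\le h^0\big(Y,(m+m_0)L\big)=\frac{L^e}{e!}\,m^e+O(m^{e-1}).
\end{equation}

We also need to bound the coordinates of the elements of $\Gamma_m$. Choose $m_1$ and a nonzero $h\in M_{m_1}$ such that $hz_i\in M_{m_1}$ for all $i$. Since
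$$\tau(hz_i)-z_i\tau(h)=\tau(h)\sum_jg_{ij}\zeta_j$$
and $g$ is invertible over $K$, the space $(M_{m_1})_K$ contains $\tau(h)$ and all the $\tau(h)\zeta_j$. Note that $\nu(\tau(h))=0$.

Let $x\in\Gamma_m$. By Step 2, for each $0\le j\le x_e$ there is $v_j\in(M_m)_K$ with $\nu(v_j)=(0,\dots,0,j)$. The series
$$v_j\,\tau(h)^m\,\zeta_1^{\gamma_1}\cdots\zeta_{e-1}^{\gamma_{e-1}},\qquad0\le j\le x_e,\quad\gamma_1+\dots+\gamma_{e-1}\le m,$$
lie in $(M_{m+mm_1})_K$ and have distinct values of $\nu$. Hence
$$(x_e+1)\binom{m+e-1}{e-1}\le h^0\big(Y,m(1+m_1)L\big)=O(m^e),$$
and so
\begin{equation}\label{width}
 \max_{x\in\Gamma_m}x_e=O(m).
\end{equation}

\begin{description}
 \item[Step 4] Degeneration to polynomials.
\end{description}
The space $R_K$ is graded by the degree in $\eta$, with finite dimensional pieces. For a nonzero element $u$ of one of these pieces, let $\ini(u)$ be the sum of the terms of $u$ of lexicographically smallest weight. It is a homogeneous polynomial in the sense of Section \ref{prel}. Let $S\subset K'[\zeta,\eta]$ be the $K'$-linear span of all the $\ini(u)$.

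Filter each piece of $R_K$ by the smallest weight. The associated graded $K$-vector space embeds in $S$, so
\begin{equation}\label{degenerate}
 \dim_{\mathbb{C}}R=\dim_KR_K\le\dim_KS=c\cdot\dim_{K'}S.
\end{equation}

Let $\theta$ be $D$ or one of the $\partial/\partial\eta_j$. It shifts the weight by a fixed vector and lowers the degree in $\eta$ by one. Hence $\theta(\ini(u))$ is either zero or equal to $\ini(\theta u)$. By Step 1 and the definition of $\Gamma_m$, the space $S$ has the following properties:
\begin{itemize}
 \item it is spanned by homogeneous polynomials;
 \item it is stable under $D$ and under all $\partial/\partial\eta_j$;
 \item $S\cap K'[\zeta]$ is spanned by the monomials $\zeta^\beta$ with $x(\beta)\in\Gamma_m$.
\end{itemize}

\begin{description}
 \item[Step 5] Counting.
\end{description}
We show that
\begin{equation}\label{count}
 \dim_{K'}S\le P(\Gamma_m).
\end{equation}

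Let $Z_{p,q}$ be the part of $S\cap\ker D$ of bidegree $(p,q)$. The operator $D$ is locally nilpotent. For $j\ge0$, the map $D^j$ embeds
$$(S\cap\ker D^{j+1})/(S\cap\ker D^j)$$
in $S\cap\ker D$. The image is bigraded, and by Lemma \ref{standard}(1) it lies in the sum of the $Z_{p,q}$ with $p-q\ge j$. Summing over $j$, we obtain
\begin{equation}\label{strings}
 \dim_{K'}S\le\sum_{p\ge q}(p-q+1)\dim_{K'}Z_{p,q}.
\end{equation}

The space $Z_{p,q}$ is spanned by homogeneous polynomials, so its dimension is the number of leading monomials of its nonzero homogeneous elements. Let $u$ be such an element, with leading monomial $\zeta^\beta\eta^\alpha$. By Lemma \ref{standard}(2), the pair $(\beta,\alpha)$ satisfies (\ref{ballot}). Since $u$ is homogeneous, $\partial^{|\alpha|}u/\partial\eta^\alpha$ is a nonzero multiple of $\zeta^\beta$. This derivative lies in $S$, and therefore $x(\beta)\in\Gamma_m$.

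Consequently the right hand side of (\ref{strings}) is at most the number of triples $(\beta,\alpha,j)$ such that $x(\beta)\in\Gamma_m$, the pair $(\beta,\alpha)$ satisfies (\ref{ballot}), and $0\le j\le|\beta|-|\alpha|$. To such a triple we associate $x=x(\beta)$ and the vector $y$ given by
$$y_i=\alpha_1+\dots+\alpha_{i+1}\quad(1\le i<e),\qquad y_e=|\alpha|+j.$$
Clearly $y\in\Lambda$. We have $y_i\le x_i$ for $i<e$ by (\ref{ballot}), and $y_e\le|\beta|=x_e$. Thus $y\preceq x$, and $y\in\Gamma_m$ by Step 2. Since $\alpha_1=0$, the pair $(y,x)$ determines the triple. This proves (\ref{count}).

Finally, we combine (\ref{degenerate}) and (\ref{count}) with Lemma \ref{nested}, using (\ref{width}) and (\ref{size}):
\begin{align*}
 \dim_{\mathbb{C}}R\le c\,P(\Gamma_m)&\le\frac{(c\cdot\#\Gamma_m)^2}{(e+1)\,c}+O(m^{2e-1})\\
 &\le\frac{(L^e)^2}{(e+1)\,(e!)^2\,c}\,m^{2e}+O(m^{2e-1}).
\end{align*}
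As $(e+1)(e!)^2=(2e)!/C_e$, this is the required estimate.
\end{proof}

The optimality of the constant comes from the following example.

\begin{exmple}\label{grass}
Let $G$ be the Grassmannian of $2$-dimensional subspaces of $\mathbb{C}^{e+2}$. Let $H$ be its Pl\"ucker line bundle, and let $Q$ be the universal quotient bundle, which is globally generated of rank $e$. We have $\dim G=2e$ and $H^{2e}=C_e$ by \cite[Example 14.7.11]{FulI}. A nonzero vector $v$ defines a section of $Q$. Its zero locus $Y_v$ consists of the subspaces containing $v$, and is a linear space $\mathbb{P}^e$ with normal bundle $Q|_{Y_v}$. For independent vectors $v,v'$, the spaces $Y_v$ and $Y_{v'}$ meet transversally in one point. Hence
$$Y_v^2=1,\qquad Y_v\cdot H^e=1.$$

For $n\ge2e$, let $\pi:X\to G$ be the projective bundle of one-dimensional quotients of $H\oplus\mathcal{O}_G^{\oplus(n-2e)}$. The line bundle $L=\mathcal{O}_X(1)$ is globally generated, and $\pi_*(L^{n-2e+i})=H^i$ for all $i\ge0$. The submanifold $Y=\pi^{-1}(Y_v)$ has class $c_e(\pi^*Q)$ and normal bundle $\pi^*Q|_Y$, and
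$$Y^2\cdot L^{n-2e}=1,\qquad Y\cdot L^{n-e}=1,\qquad L^n=C_e.$$
\end{exmple}

\begin{proof}[Proof of Theorem \ref{thmA}]
Both sides of the inequality are homogeneous polynomials of degree $2n-2e$ in the class of $L$. By continuity and rescaling, we may assume that $L$ and $f^*L$ are very ample.

Suppose that $n>2e$, and let $X'\in|L|$ be general. By Bertini's theorem, $X'$ and $Y'=f^{-1}(X')$ are smooth. They are connected, being ample divisors in manifolds of dimension at least $2$. The map $Y'\to X'$ is an immersion of codimension $e$ with normal bundle $N_f|_{Y'}$, and the three intersection numbers in the statement are unchanged. Repeating this, we reduce to the case $n=2e$.

We may assume that $c_e(N_f)>0$, since the right hand side is nonnegative. By Lemma \ref{filtration} and Theorem \ref{thmB},
$$h^0(X,mL)\le C_e\,\frac{(Y\cdot L^e)^2}{c_e(N_f)}\,\frac{m^{2e}}{(2e)!}+O(m^{2e-1}).$$
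On the other hand, $h^0(X,mL)=(L^{2e})\,m^{2e}/(2e)!+O(m^{2e-1})$. Comparing the leading coefficients gives the inequality. Example \ref{grass} shows that equality occurs for every pair $(n,e)$.
\end{proof}

\section{Applications and extensions}\label{secapp}

\subsection{Inequalities for Chern classes}

\begin{proof}[Proof of Corollary \ref{corchern}]
The zero scheme of a general section of $E$ is a disjoint union, possibly empty, of submanifolds $Y_i$ of codimension $e$. The normal bundle of $Y_i$ is $E|_{Y_i}$, and $c_e(E)=\sum_i[Y_i]$. The numbers $Y_i\cdot L^{n-e}$ are nonnegative, so Theorem \ref{thmA} gives
\begin{align*}
 \left(c_e(E)^2\cdot L^{n-2e}\right)(L^n)&=\sum_i(Y_i^2\cdot L^{n-2e})(L^n)\\
 &\le C_e\sum_i(Y_i\cdot L^{n-e})^2\le C_e\left(c_e(E)\cdot L^{n-e}\right)^2.
\end{align*}
Equality holds for the bundle $\pi^*Q$ of Example \ref{grass}.
\end{proof}

\begin{rmk}\label{rmkmixed}
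Take for $E$ a direct sum of very ample line bundles. By homogeneity and continuity, any nef divisor classes $L,D_1,\dots,D_e$ satisfy
$$(D_1^2\cdots D_e^2\cdot L^{n-2e})(L^n)\le C_e\,(D_1\cdots D_e\cdot L^{n-e})^2.$$
On toric manifolds these intersection numbers are, up to the factor $n!$, mixed volumes of polytopes. By approximation, any convex bodies $B,K_1,\dots,K_e\subset\mathbb{R}^n$ therefore satisfy
$$V(K_1[2],\dots,K_e[2],B[n-2e])\,\vol(B)\le C_e\,V(K_1,\dots,K_e,B[n-e])^2,$$
where the brackets indicate repetition. For $e\ge2$ the bundle in Example \ref{grass} does not split, and we do not assert that $C_e$ is optimal in these two inequalities.
\end{rmk}

\subsection{Fundamental groups}

\begin{proof}[Proof of Corollary \ref{corpi}]
Let $\pi:X'\to X$ be the finite \'etale cover corresponding to $G$, and let $\delta$ be its degree. Since $G$ contains $f_*\pi_1(Y)$, the map $f$ lifts to an immersion $f':Y\to X'$, with $N_{f'}\cong N_f$. We apply Theorem \ref{thmA} to $f'$ and $\pi^*L$. The two intersection numbers computed on $Y$ are the same as for $f$, while $(\pi^*L)^n=\delta\,L^n$. Thus
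$$\delta\left(c_e(N_f)\cdot L^{n-2e}\right)(L^n)\le C_e\,(Y\cdot L^{n-e})^2,$$
as required.
\end{proof}

\subsection{Arbitrary normal bundles}
To prove Theorem \ref{thmgeneral}, we twist the normal bundle until it is globally generated, and compare Chern numbers by expanding the twist. This device is applied to the tangent bundle by Lu-Xiao \cite{LuX}. The cost of the twist is controlled by the following estimate of Waldschmidt-Skoda type, which is a standard application of multiplier ideals; compare \cite[Section 10.1]{Laz2}.

\begin{lem}\label{order}
Under the assumptions of Theorem \ref{thmgeneral}, every nonzero section of $mL$ vanishes along $Y$ to order at most $nm/s$.
\end{lem}

\begin{proof}
Let $\Delta\in|mL|$ have multiplicity $k>0$ along $Y$. The $\mathbb{Q}$-divisor $\frac ek\Delta$ has multiplicity $e$ along $Y$, which is the codimension of $Y$. Hence its multiplier ideal $\mathcal{J}$ is contained in the ideal of $Y$, by \cite[Section 9.3]{Laz2}.

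Put $M=(s-n)L-K_X$. The line bundle $naL-K_X=\det(T_X\otimes aL)$ is globally generated, and
$$M-\frac ek\Delta\equiv\Big(s-n(a+1)-\frac{em}{k}\Big)L+(naL-K_X).$$
Suppose that $s-n(a+1)>em/k$. Then this class is ample. By Nadel vanishing and Castelnuovo-Mumford regularity \cite[Proposition 9.4.26]{Laz2}, the sheaf
$$\mathcal{O}_X(K_X+M+nL)\otimes\mathcal{J}=\mathcal{O}_X(sL)\otimes\mathcal{J}$$
is globally generated. So $Y$ lies on a member of $|sL|$, contrary to the hypothesis. Therefore
$$\frac{em}{k}\ge s-n(a+1)\ge\frac s2,$$
that is, $k\le nm/s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmgeneral}]
Let $N$ be the normal bundle of $Y$. We may assume that $c_e(N)=Y^2$ is positive. The bundle $E_0=N\otimes aL$ is a quotient of $(T_X\otimes aL)|_Y$, so it is globally generated, and so is $E=N\otimes2aL$. The numbers $c_{e-i}(E_0)\cdot L^i$ are nonnegative by \cite[Example 12.1.7]{FulI}. Hence
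\begin{equation}\label{twist}
 c_e(N)=\sum_{i=0}^e(-a)^i\,c_{e-i}(E_0)\cdot L^i\le\sum_{i=0}^ea^i\,c_{e-i}(E_0)\cdot L^i=c_e(E).
\end{equation}

Set $m'=\lceil m(1+2na/s)\rceil$. For $k\le nm/s$ we have $m+2ak\le m'$, so multiplication by a nonzero section of $(m'-m-2ak)L$ on $Y$ gives an injection of sheaves
$$\Sym^kN^*\otimes mL=\Sym^kE^*\otimes(m+2ak)L\hookrightarrow\Sym^kE^*\otimes m'L.$$
By Lemmas \ref{filtration} and \ref{order},
$$h^0(X,mL)\le\sum_{k\ge0}h^0\left(Y,\Sym^kE^*\otimes m'L\right).$$
We apply Theorem \ref{thmB} to the right hand side and let $m\to\infty$. This yields
$$L^n\le C_e\left(1+\frac{2na}{s}\right)^n\frac{(Y\cdot L^e)^2}{c_e(E)},$$
and the theorem follows from (\ref{twist}).
\end{proof}

\begin{thebibliography}{FKG71}

\bibitem[Dan20]{Dang}
N.-B. Dang, \emph{Degrees of iterates of rational maps on normal projective varieties}, Proc. Lond. Math. Soc. (3) \textbf{121} (2020), 1268--1310.

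\bibitem[FKG71]{FKG}
C. M. Fortuin, P. W. Kasteleyn and J. Ginibre, \emph{Correlation inequalities on some partially ordered sets}, Comm. Math. Phys. \textbf{22} (1971), 89--103.

\bibitem[Ful97]{FulY}
W. Fulton, \emph{Young tableaux}, London Math. Soc. Student Texts 35, Cambridge University Press, 1997.

\bibitem[Ful98]{FulI}
W. Fulton, \emph{Intersection theory}, second edition, Springer, 1998.

\bibitem[Gal74]{Gal}
A. Galligo, \emph{\`A propos du th\'eor\`eme de pr\'eparation de Weierstrass}, in: Fonctions de plusieurs variables complexes, Lecture Notes in Math. 409, Springer, 1974, 543--579.

\bibitem[Har68]{Har}
R. Hartshorne, \emph{Cohomological dimension of algebraic varieties}, Ann. of Math. (2) \textbf{88} (1968), 403--450.

\bibitem[JL23]{JL}
C. Jiang and Z. Li, \emph{Algebraic reverse Khovanskii-Teissier inequality via Okounkov bodies}, Math. Z. \textbf{305} (2023).

\bibitem[Laz04a]{Laz1}
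R. Lazarsfeld, \emph{Positivity in algebraic geometry I}, Springer, 2004.

\bibitem[Laz04b]{Laz2}
R. Lazarsfeld, \emph{Positivity in algebraic geometry II}, Springer, 2004.

\bibitem[LX17]{LeX}
B. Lehmann and J. Xiao, \emph{Correspondences between convex geometry and complex geometry}, \'Epijournal G\'eom. Alg\'ebrique \textbf{1} (2017), Art. 6.

\bibitem[LX24]{LuX}
X. Lu and J. Xiao, \emph{The inequalities of Chern classes and Riemann-Roch type inequalities}, Adv. Math. (2024).

\bibitem[LZ26]{LZ}
E. Li and W. Zheng, \emph{Hodge-Riemann relations for nef bundles}, arXiv:2610.37650.

\bibitem[Nor83]{Nori}
M. V. Nori, \emph{Zariski's conjecture and related problems}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{16} (1983), 305--344.

\bibitem[NR98]{NR}
T. Napier and M. Ramachandran, \emph{The $L^2$ $\bar\partial$-method, weak Lefschetz theorems, and the topology of K\"ahler manifolds}, J. Amer. Math. Soc. \textbf{11} (1998), 375--396.

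\bibitem[RT23]{RT}
J. Ross and M. Toma, \emph{Hodge-Riemann relations for Schur classes of ample vector bundles}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{56} (2023), 197--241.

\end{thebibliography}

\end{document}
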